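\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Geodesic Obstacle Representation of Planar and Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{$\delta_k$-obstacle representation} of a graph, the vertices are points in the plane, distance is measured in the norm whose unit ball is a regular $2k$-gon, and two vertices are adjacent exactly when some shortest path between them avoids a given set of obstacles. Bose et al.~\cite{Bose} introduced this model. They showed that the value of $k$ needed for $n$-vertex graphs lies between $n^{1-\epsilon}$ and $\lceil n/2\rceil$, and that every planar graph has a non-crossing representation with $k$ bounded in terms of its maximum degree. Their main open question is whether one constant $k$ works for all planar graphs.

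We answer this question: every planar graph has a non-crossing straight-line $\delta_k$-obstacle representation for every $k\ge6$. We also construct a planar graph for which $k=3$ is not enough. For general graphs we determine the threshold asymptotically, by proving that almost every $n$-vertex graph needs $k\ge(1/2-o(1))n$.
\end{abstract}

\section{Introduction}
An obstacle representation of a graph $G$, as defined by Alpert et al.~\cite{AKL}, places the vertices of $G$ at distinct points of the plane, together with connected sets called \emph{obstacles}. Two vertices must be adjacent if and only if the segment between them misses every obstacle. Every graph has such a representation, and most work on the subject concerns the number of obstacles.

\subparagraph{Geodesic obstacle representation.}
Bose et al.~\cite{Bose} replaced the segment by an arbitrary shortest path in another metric. Their main examples are the metrics $\delta_k$, whose unit ball is a regular $2k$-gon. Such a metric divides the directions around a point into $2k$ sectors, and a curve is a shortest path when all its motion lies in one sector. Two edges that leave a vertex in opposite sectors therefore combine into a shortest path, which forces a third edge. Crossings between edges force further edges in the same way. So a representation need not exist, and the problem is to find how large $k$ must be. For planar graphs one asks in addition that the representation be \emph{non-crossing}.

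\subparagraph{Related work.}
The metric $\delta_2$ is the $L_1$ metric. Representations in this metric were introduced by Bishnu et al.~\cite{BGMMP}, in a model where the vertices also block paths, and Pach~\cite{Pach} showed that some graphs have none. The version in which vertices do not block is due to Biedl and Mehrabi~\cite{BM}.

For general $k$, the best bounds that we know of are those of Bose et al.~\cite{Bose}. They showed that $k=\lceil n/2\rceil$ suffices for all $n$-vertex graphs and that, for each $\epsilon>0$, some graphs need $k\ge n^{1-\epsilon}$. They found non-crossing representations with $k=2$ for partial 2-trees, with $k=3$ for planar 3-trees, with $k=7$ for 3-connected cubic planar graphs, and with $k$ depending on $\Delta$ for planar graphs of maximum degree $\Delta$. They also proved that some planar graphs have no non-crossing representation with $k=2$. They asked whether a constant $k$ suffices for all planar graphs.

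\subparagraph{Our results.} We prove the following.
\begin{itemize}
\item Almost every $n$-vertex graph needs $k\ge n/2-O(n\log\log n/\log n)$ (Theorem~\ref{thm:general}). Hence the upper bound $\lceil n/2\rceil$ is asymptotically optimal, including its leading constant.
\item Some planar triangulation has no non-crossing $\delta_3$-obstacle representation (Theorem~\ref{thm:three}).
\item Every planar graph has a non-crossing $\delta_k$-obstacle representation for every $k\ge6$ (Theorem~\ref{thm:six}). The edges can be straight, and the regular polygon can be replaced by any centrally symmetric convex polygon with at least twelve sides.
\end{itemize}
Thus the least $k$ that works for all planar graphs is $4$, $5$ or $6$. We do not determine which.

\subparagraph{Organization.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:general} treats general representations and Section~\ref{sec:noncrossing} treats non-crossing ones. Section~\ref{sec:conclusion} lists what remains open.

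\section{Notation and Preliminaries}
\label{sec:prelim}
Let $k\ge2$ and let $e_i=(\cos(i\pi/k),\sin(i\pi/k))$ for $i\in\Z_{2k}$. The metric $\delta_k$ is given by the norm whose unit ball is the convex hull of the $e_i$. The half-open cones
\[
Q_i=\{xe_i+ye_{i+1}: x>0,\ y\ge0\}
\]
partition $\R^2\setminus\{0\}$, and the sets $u+Q_i$ are the \emph{sectors} of a point $u$. If $v-u\in Q_i$, we say that $u$ sees $v$ with \emph{label} $\ell(u,v)=i$. Labels $i$ and $i+k$ are \emph{opposite}, and the \emph{class} of a label is its residue modulo $k$. When $\ell(u,v)=i$, the shortest paths, or \emph{geodesics}, from $u$ to $v$ are the continuous curves along which both coordinates in the basis $(e_i,e_{i+1})$ are non-decreasing.

A \emph{$\delta_k$-obstacle representation} of $G$ consists of an injective map $\varphi\colon V(G)\to\R^2$ and a set of connected obstacles, such that $uv\in E(G)$ if and only if some geodesic from $\varphi(u)$ to $\varphi(v)$ avoids all obstacles. It is \emph{non-crossing} if one such geodesic can be chosen for each edge so that edges with no common end get disjoint curves. We identify each vertex with its image. Concatenating two geodesics gives the following fact.

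\begin{observation}[Bose et al.~\cite{Bose}]
\label{obs:transitive}
If a vertex sees two of its neighbours with opposite labels, then these neighbours are adjacent.
\end{observation}

\section{General Representations}
\label{sec:general}
We first recall why $k=\lceil n/2\rceil$ suffices for $n\ge3$~\cite{Bose}. Put the vertices at corners of a regular $2k$-gon, draw the edges straight, and let the obstacles fill the rest of the plane. The chords of the polygon have $2k$ directions, and after a rotation each class contains two of them in its interior. The chords of one class then form a zigzag path without crossings, and no geodesic can turn from one of its chords into the next.

\begin{theorem}
\label{thm:general}
There is a constant $C$ such that, with probability tending to $1$, the random graph $G(n,1/2)$ has no $\delta_k$-obstacle representation for any
\[
k\le \frac n2-C\,\frac{n\ln\ln n}{\ln n}.
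\]
\end{theorem}

The proof starts from three local rules that every representation obeys. Fix $i\in\Z_{2k}$ and let $x,y$ be the coordinates in the basis $(e_i,e_{i+1})$. Write
\[
u<v\ \text{ if } x(u)<x(v)\text{ and }y(u)\le y(v),\qquad
u\lhd v\ \text{ if } x(u)\le x(v)\text{ and }y(u)>y(v).
\]
So $u<v$ means that $\ell(u,v)=i$. Both relations are partial orders, and their union is a linear order. Replacing $i$ by $i+k$ reverses both.

\begin{lemma}
\label{lem:rules}
In a $\delta_k$-obstacle representation of a graph with edge set $E$, the following hold for each $i\in\Z_{2k}$.
\begin{enumerate}
\item[(R1)] If $u<v<w$, then $uv,vw\in E$ implies $uw\in E$.
\item[(R2)] If $u\lhd u'$, $v\lhd v'$, $u<v'$ and $u'<v$, then $uv',u'v\in E$ implies $uv\in E$.
\item[(R3)] If $u<u'<v_j$ for $j=1,2,3$ and $v_1\lhd v_2\lhd v_3$, then $u'v_1,uv_2,u'v_3\in E$ implies $u'v_2\in E$.
\end{enumerate}
\end{lemma}
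\begin{proof}
Rule (R1) is Observation~\ref{obs:transitive}. For the other two, let $\gamma$ and $\gamma'$ be non-decreasing in both coordinates. If the $x$-range of $\gamma$ contains that of $\gamma'$, and the $y$-range of $\gamma'$ contains that of $\gamma$, then the curves meet. As noted in~\cite{Bose}, switching from one curve to the other at a common point gives another geodesic.

In (R2) this applies to the curves of $uv'$ and $u'v$. In (R3), let $p$ be the first point on the curve from $u$ to $v_2$ with $x(p)\ge x(u')$ and $y(p)\ge y(u')$. One of these two inequalities is an equality. If $x(p)=x(u')$, then the part from $p$ to $v_2$ meets the curve of $u'v_1$. If $y(p)=y(u')$, then it meets the curve of $u'v_3$. Either way we obtain an obstacle-avoiding geodesic from $u'$ to $v_2$.
\end{proof}

A \emph{test} is the set of three or four vertex pairs that occur in the implication of one of these rules, for points that satisfy its order conditions. The tests depend only on $k$ and $\varphi$. The next lemma uses a union bound over combinatorial types of point sets, as in the lower bounds on obstacle numbers in~\cite{MPP,DM}.

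\begin{lemma}
\label{lem:random}
With probability tending to $1$, the graph $G(n,1/2)$ has the following property. For each of its $\delta_k$-obstacle representations with $k\le n$, some set $Z$ of at most $400n\ln n$ vertex pairs meets every test.
\end{lemma}
\begin{proof}
For fixed $k$, the tests are determined by the signs of the $k\binom n2$ linear forms $\det(e_i,\varphi(v)-\varphi(u))$ in $2n$ variables. There are at most $(2k\binom n2+1)^{2n}\le n^{6n}$ sign patterns. For each pattern, fix a maximal family of pairwise disjoint tests. The random graph obeys the corresponding implications independently, each with probability at most $15/16$. If the family has at least $100n\ln n$ members, then all are obeyed with probability at most $n^{-6.25n}$. By the union bound, with probability tending to $1$ this happens for no $k$ and no pattern. Let $Z$ be the union of the family that belongs to the given representation.
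\end{proof}

For a set $F$ of vertex pairs, call $u$ an \emph{$F$-partner} of $v$ if $uv\in F$. Let $\sigma_F(v)$ be the number of sectors of $v$ that contain an $F$-partner of $v$.

\begin{lemma}
\label{lem:count}
If $Z$ meets every test and $F\cap Z=\emptyset$, then $|F|\le\sum_v\sigma_F(v)+O(|Z|^{3/2})$.
\end{lemma}
\begin{proof}
For each $i\in\{0,\dots,k-1\}$ and each vertex $v$, consider the two sets of $F$-partners of $v$ that lie above $v$ and below $v$ in the order $<$. In each non-empty set, take the last vertex in the linear order, and mark its pair with $v$. At most $\sum_v\sigma_F(v)$ pairs are marked.

Let $uv\in F$ be unmarked, with $u<v$. Then there are pairs $uv',u'v\in F$ with $u<v'$ and $u'<v$, where $v'$ comes after $v$ and $u'$ comes after $u$ in the linear order. Since $F$ contains no test, (R2) shows that $u<u'$ or $v<v'$. In the first case $uu'\in Z$ by (R1), and $v$ is a common $F$-partner of $u$ and $u'$ that lies above both. In the second case $vv'\in Z$, and $u$ is a common $F$-partner of $v$ and $v'$ that lies below both.

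By symmetry, it remains to show that two vertices $u<u'$ have $O(\sqrt{|Z|}+1)$ common $F$-partners above them. By (R3), no three of these partners form a $\lhd$-chain. So they can be covered by two $\lhd$-antichains, that is, by two $<$-chains. By (R1), applied with $u'$ as the lowest vertex, all pairs within such a chain belong to $Z$. Hence each chain has at most $1+\sqrt{2|Z|}$ vertices.
\end{proof}

These lemmas already give $k\ge(1/4-o(1))n$. To gain the last factor of two, we apply Lemma~\ref{lem:count} around a dense cluster of vertices.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $n$ be large. Take a representation with $k\le n$ and a set $Z$ as in Lemma~\ref{lem:random}. Lemma~\ref{lem:count}, applied to all pairs outside $Z$, gives $\binom n2\le2kn+o(n^2)$. So $k\ge n/5$. Put
\[
\lambda=\ln n,\qquad m=\lceil n/\lambda^5\rceil,\qquad g=\lambda^6,\qquad L=\lfloor\lambda/(20\ln\lambda)\rfloor .
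\]

Translate and scale so that the unit disc is a smallest closed Euclidean disc containing at least $m$ vertices. One of the annuli $\{p:g^j<|p|\le g^{j+1}\}$, $0\le j<L$, contains at most $n/L$ vertices. Let $R=g^j\le n^{0.3}$ be its inner radius. Let $A$ be the set of vertices with $|p|\le R$, and $B$ the set of vertices with $|p|>gR$. Their sizes $a$ and $b$ satisfy $a\ge m$ and $a+b\ge n-n/L$.

Let $F$ consist of the pairs outside $Z$ with one end in $A$ and the other in $A\cup B$. From a vertex $u\in B$, the set $A$ subtends an angle $O(1/g)$, so $\sigma_F(u)=O(n/g)$. Both $n^2/g$ and $|Z|^{3/2}$ are $O(an/\lambda)$. Hence Lemma~\ref{lem:count} gives
\begin{equation}
\label{eq:cluster}
\frac{a^2}{2}+ab\le\sum_{v\in A}\sigma_F(v)+O(an/\lambda).
\end{equation}
If $a\le n/L$, we use $\sigma_F(v)\le2k$ and obtain $k\ge b/2-O(n/\lambda)\ge n/2-O(n/L)$, as required. So assume that $a>n/L$.

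For $v\in A$, consider each class in which both sectors of $v$ contain an $F$-partner, and choose partners $u$ and $w$ in these two sectors. There are at most $b/2$ classes in which both chosen partners lie in $B$. Let $t(v)$ be the number of the other classes considered. Then
\begin{equation}
\label{eq:sigma}
\sigma_F(v)\le k+b/2+t(v).
\end{equation}
In a class counted by $t(v)$ we may assume that $w\in A$. By (R1) we have $uw\in Z$, and $v$ lies in the sector of $w$ that contains $u$. Let $\mathcal S$ be the set of all sectors of vertices $w\in A$ that contain a $Z$-partner of $w$. Then $|\mathcal S|\le2|Z|$, and $v$ lies in $t(v)$ members of $\mathcal S$ with distinct classes.

Call two members of $\mathcal S$ \emph{far} if their classes have cyclic distance at least $s=\lceil\sqrt n\,\rceil$ in $\Z_k$. The points of $A$ in a sector $w+Q_i\in\mathcal S$ lie in a strip of width $O(R/k)$ and direction $e_i$. For two far sectors, these strips meet at an angle of at least $s\pi/k$. Their intersection has diameter $O(R/s)<1$, so it contains fewer than $m$ vertices. Counting the ordered far pairs that contain each $v\in A$, we get
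\[
\sum_{v\in A}t(v)\bigl(t(v)-2s\bigr)\le|\mathcal S|^2m=O(n^3/\lambda^3).
\]
Since $t(v)\le n$, it follows that $\sum t(v)^2=O(n^3/\lambda^3)$. The Cauchy--Schwarz inequality and $a>n/\lambda$ now give $\sum t(v)=O(an/\lambda)$. Substituting~\eqref{eq:sigma} into~\eqref{eq:cluster} and dividing by $a$, we conclude that
\[
k\ge\frac{a+b}2-O(n/\lambda)\ge\frac n2-O(n/L).\qedhere
\]
\end{proof}

\section{Non-Crossing Representations}
\label{sec:noncrossing}
We now turn to planar graphs. We first show that $k=3$ is not enough, and then that $k=6$ is.

\subsection{$\delta_3$-Obstacle Representations}
The definition of a non-crossing representation allows edges with a common end to intersect. The next lemma shows that the labels nevertheless respect a plane embedding.

\begin{lemma}
\label{lem:order}
Suppose that a triangulation $G$ with at least four vertices has a non-crossing $\delta_k$-obstacle representation. Then $G$ has a plane embedding in which, around each vertex, edges with the same label are consecutive and the labels appear in their counter-clockwise order.
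\end{lemma}
\begin{proof}
As $G$ has minimum degree at least three, no curve passes through a vertex other than its ends. Move each curve slightly towards the segment between its ends, by taking a convex combination. The curve of $uv$, apart from $u$, then lies in the half-open sector $u+Q_{\ell(u,v)}$. We can keep this property while making the curves polygonal and in general position. In the resulting drawing, two edges cross only if they have a common end and the same label at that end.

For three edges $e,f,h$ at a vertex, take $+1$ or $-1$ according to whether they leave it in counter-clockwise or clockwise order, and multiply by $-1$ for each crossing among them. This \emph{sign} does not change when edges are redrawn near a vertex. Fulek et al.~\cite[Section~3, Case~3]{FKP} show that if independent edges cross evenly in a drawing of a 3-connected graph, then such redrawings make all pairs of edges cross evenly. By the weak Hanani--Tutte theorem, the cyclic orders at the vertices are then those of a plane embedding. So the signs of our drawing describe the cyclic orders in this embedding.

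Three edges with distinct labels do not cross, and they leave their common end in the order of their labels. If $e$ and $f$ have the same label, then $(e,f,h)$ has the same sign for all $h$ with other labels. These two facts give the lemma.
\end{proof}

As in the lower bound of~\cite{Bose} for $k=2$, we classify the vertices by the labels of their edges.

\begin{theorem}
\label{thm:three}
There is a planar triangulation with no non-crossing $\delta_3$-obstacle representation.
\end{theorem}
\begin{proof}
Let $H$ have vertices $a$, $c$ and $x_i,y_i,y_i',z_i$ for $i\in\Z_{29}$. Join $x_i$ and $z_i$ to each of $a,y_i,y_i',c$, and add the edges $ay_i$, $y_iy_i'$, $y_i'c$ and $z_ix_{i+1}$. Then $H$ is a triangulation of minimum degree four in which every triangle is a face. Obtain $G$ by identifying each face of $H$ with a face of a new icosahedron. Inside each face of $H$, each of its three vertices then has a neighbour that is adjacent to no other vertex of $H$. Suppose that $G$ has a non-crossing $\delta_3$-obstacle representation, and take the embedding from Lemma~\ref{lem:order}.

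The \emph{angle} between two consecutive edges of $H$ at a vertex is the counter-clockwise difference of their labels, taken in $\{0,\dots,5\}$. If all labels at the vertex agree, we change one angle to $6$. The angles at each vertex sum to $6$. The angles of each face sum to $3$ modulo $6$, since the two ends of an edge have opposite labels. There are $2|V(H)|-4$ faces, so all but at most two of them have sum exactly $3$. At most twelve faces have a non-zero angle at $a$ or $c$. Each of these at most fourteen exceptional faces involves at most two indices. So for some $i$, no exceptional face contains any of $x=x_i$, $y=y_i$, $y'=y_i'$, $z=z_i$.

We claim that at each $v\in\{x,y,y',z\}$, the edges of $H$ follow one of two patterns:
\begin{enumerate}
\item[(i)] their set of labels is $\{j,j+2,j+4\}$ for some $j$;
\item[(ii)] two consecutive edges have opposite labels, and all other edges share a third label.
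\end{enumerate}
If no two labels at $v$ are opposite, then there are at most three labels and every angle is at most $2$, which gives (i). Otherwise, let $vu$ and $vw$ have opposite labels. By Observation~\ref{obs:transitive}, $uvw$ is a triangle, so these edges are consecutive. If a second edge had the label of $vu$, it would also be consecutive with $vw$. By Lemma~\ref{lem:order}, all edges other than $vw$ would then have this label. They would all be consecutive with $vw$, which is impossible as $v$ has degree at least four. So the labels of $vu$ and $vw$ occur once each. Name them $j$ and $j+3$, so that the other labels lie in $\{j+1,j+2\}$. Inside the face $uvw$, take a neighbour of $v$ that is adjacent to no other vertex of $H$. Its label is not opposite to that of any edge of $H$ at $v$. Hence it is $j+4$ or $j+5$, and it excludes one of $j+1$ and $j+2$. This gives (ii).

In particular, each of the four vertices has exactly three labels, and these are never consecutive. The six faces inside the cycle $axcz$ have total angle $18$, of which $12$ lies at $y$ and $y'$. By symmetry, we may assume that the three angles at $x$ inside this cycle sum to $d\le3$. We may also assume that $a,y,y',c$ appear counter-clockwise around $x$ and that $\ell(x,a)=0$. Since the angles at $a$ and $c$ vanish, $x,y,z$ see $a$ with label $0$, and $x,y',z$ see $c$ with label $d$.

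We have $d\ne3$ because $a$ and $c$ are not adjacent, and $d\ne0$ because $x$ has three labels. So $d\in\{1,2\}$, and both $\ell(x,y)$ and $\ell(x,y')$ lie in $\{0,d\}$. Thus $\ell(x,y)=0$ or $\ell(x,y')=d$. These cases are mirror images, so assume the first. Then $y$ sees $a$ with label $0$ and $x$ with label $3$. By (ii), it sees $z$ and $y'$ with a common label $s\in\{1,2\}$. There are three cases.
\begin{itemize}
\item If $d=s$, then $z$ sees the non-adjacent vertices $c$ and $y$ with opposite labels.
\item If $(d,s)=(1,2)$, then $z$ has the consecutive labels $5,0,1$.
\item If $(d,s)=(2,1)$, then $\ell(y',c)=2$, $\ell(y',y)=4$ and $\ell(y',x)\in\{3,5\}$. As $c,x,y$ appear counter-clockwise around $y'$, we get $\ell(y',x)=3$. So $y'$ has the consecutive labels $2,3,4$.
\end{itemize}
Each case is a contradiction.
\end{proof}

\subsection{Higher-$k$ $\delta_k$-Obstacle Representations}

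\begin{theorem}
\label{thm:six}
Every planar graph has a non-crossing $\delta_k$-obstacle representation with straight edges for every $k\ge6$. The same holds for every norm whose unit ball is a polygon with at least twelve sides.
\end{theorem}

The idea is to split a triangulation recursively into two connected parts, and to move the parts apart by a distance much larger than their own size. All edges between the parts are then almost parallel, and we may choose their sector. In the dual graph, this corresponds to slicing a convex polygon by straight cuts. Such cuts are familiar from sliceable floorplans~\cite{YS}, and contact representations by convex polygons with three slopes appear in~\cite{DGHKK}. The new constraint is that a cell may have two parallel sides only if the cells across them are adjacent.

Choose six pairs of opposite sides of the unit ball. Let $K_0,\dots,K_{11}$ be the open cones over these sides, in counter-clockwise order, so that $K_{i+6}=-K_i$. In this subsection, labels lie in $\Z_{12}$ and refer to these cones. Until the proof of Theorem~\ref{thm:six}, let $G$ be a plane triangulation with at least four vertices. We use the standard fact that if a cycle has a triangulated interior and no chord in its interior, then the vertices inside it induce a connected graph.

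\subparagraph{Pieces.}
Let $X$ be a non-empty set of inner vertices such that $G[X]$ and $G-X$ are connected. The edges leaving $X$ are its \emph{spokes}. They form a cycle in the dual graph, which orders them counter-clockwise around $X$. We call $X$ a \emph{piece} if its spokes are divided into three or four non-empty intervals, called \emph{sides}, such that
\begin{enumerate}
\item[(P1)] within each side, spokes with the same end in $X$ are consecutive; and
\item[(P2)] the last spoke of each side and the first spoke of the next side have the same end in $X$.
\end{enumerate}
Two consecutive sides form a \emph{corner}. A side is \emph{thin at} a set $Y\subseteq X$ if all its spokes that start in $Y$ have the same outer end.

The \emph{frame} of $X$ is obtained from $G[X]$ by adding one vertex for each side, joining it to the inner ends of its spokes, and joining the side vertices in a cycle. By (P1) and (P2), this is a simple plane graph whose inner faces are triangles. Delete all vertices that lie inside some 3-cycle other than the outer cycle, and call the result the \emph{core}. Every 3-cycle of the core bounds a face. The deleted vertices in an inner face of the core form its \emph{filling}.

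The \emph{ear} of a corner $SS'$ is the filling of the inner face on the edge $SS'$. Equivalently, it is the set of vertices inside the triangle $SS'v$, where $v$ is the outermost common neighbour of $S$ and $S'$ in $X$. A piece is \emph{basic} if its core has just one inner vertex. This happens exactly when some vertex of $X$ is adjacent to all sides, and then $X$ consists of that vertex and the ears.

\begin{lemma}
\label{lem:cut}
Let $X$ be a piece that is not basic. Suppose that either
\begin{enumerate}
\item[(a)] its sides are $A,C,T$; or
\item[(b)] its sides are $A,B,C,D$, and $B$ and $D$ have no common neighbour in $X$.
\end{enumerate}
Then $X$ splits into two pieces $X_1$ and $X_2$. Each has as sides a part of $A$, a part of $C$, and the \emph{cut}, which is the set of edges between $X_1$ and $X_2$. In case (a), $X_2$ also has the side $T$, and $A$ and $C$ have no common neighbour in $X_2$. In case (b), $X_1$ also has the side $D$, and $X_2$ has the side $B$.

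The old corners keep their ears. At each end of the cut, we may choose one of the two new corners to have an empty ear, and the cut is then thin at the ear of the other.
\end{lemma}
\begin{proof}
We first split the core. We find a path $Q=q_0q_1\cdots q_{r+1}$ from $q_0=A$ to $q_{r+1}=C$ through inner vertices, and let $X_1$ be the set of inner vertices on one side of it. We need the following properties.
\begin{enumerate}
\item[(1)] Among $q_1,\dots,q_r$, only $q_1$ is adjacent to $A$ and only $q_r$ is adjacent to $C$.
\item[(2)] No inner edge on the side of $X_1$ is a chord of $Q$.
\item[(3)] If $p\in X_1$ is adjacent to $q_i$ and $q_j$, where $i<j$, then no vertex lies inside the cycle $pq_i\cdots q_j$.
\end{enumerate}

In case (a), let $ACv$ be the inner face of the core on the edge $AC$. Since $X$ is not basic, $v$ is not adjacent to $T$. Let $Q$ be the path through the neighbours of $v$, and let $X_1=\{v\}$. Properties (2) and (3) are clear, and (1) holds because every 3-cycle of the core bounds a face.

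In case (b), consider the paths that satisfy (1) and contain no inner neighbour of $D$. The neighbours of $B$ form one such path. Choose $Q$ among them so that the region bounded by $Q$ and $D$ has the fewest faces, and let $X_1$ be the set of vertices inside this region. A chord in the region would give a shortcut with a smaller region, so (2) holds.

Suppose that (3) fails. Replace $q_i\cdots q_j$ by the path through the neighbours of $p$ that lie on or inside the cycle. This gives a path with a smaller region. Its new vertices lie inside the cycle, so they are not adjacent to $D$, and they can be adjacent to $A$ only if $i=0$. If $i=0$, then only the first inner vertex of the new subpath is adjacent to $A$, because every 3-cycle through the edge $Ap$ bounds a face. The same applies to $C$. So the new path satisfies (1), which contradicts the choice of $Q$.

In both cases, let $X_2$ consist of the remaining inner vertices of the core. The set $X_1$ is connected by (2). The inner vertices of the core induce a connected graph, and all neighbours of $X_1$ in $X_2$ lie on $Q$, so $X_2$ is connected too. List the edges of the cut in their order along $Q$. By (2), consecutive edges share a face. By (2) and (3), the edges at any one vertex are consecutive. Let $p_1q_1$ be the first edge, so that $Ap_1q_1$ is a face. By (1)--(3), the only ends of cut edges that are adjacent to $A$ are $p_1$ and $q_1$. The corresponding statement holds at $C$.

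Now restore the fillings. Put each filling into the part that contains more of the inner vertices of its face. A tie occurs only in the two faces at the ends of the cut, where we choose freely. A filling is connected and has a neighbour in its part, so the parts stay connected, as do their complements in $G$. If a filling contributes edges to the cut, then these edges form a fan at a single vertex of the other part. Hence (P1) and (P2) hold for both parts.

Each old ear stays with the inner vertex of its face, so it is unchanged. In case (a), all common neighbours of $A$ and $C$ in $X$ lie in $X_1$. At the two new corners on $A$, the outermost common neighbours of $A$ and the cut are $p_1$ and $q_1$. So one of the two new ears is the filling of $Ap_1q_1$, at which the cut is thin, and the other is empty. The same holds at $C$.
\end{proof}

\subparagraph{Labels.}
We give each side of a piece a label, which applies to all its spokes, directed outwards. The \emph{angle} of a corner is the counter-clockwise difference between the labels of its sides. A corner of angle $6$ is a \emph{cusp}. A labelled piece $X$ is \emph{good} if its angles sum to $12$ and the following hold.
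\begin{enumerate}
\item[(G1)] Every corner with a non-empty ear has angle at least $2$, and one of its two sides is thin at that ear.
\item[(G2)] If $X$ has three sides, then its angles lie in $\{2,\dots,6\}$, and both sides of a cusp are thin at $X$.
\item[(G3)] If $X$ has four sides, then its angles lie in $\{1,\dots,5\}$. The labels of two non-consecutive sides differ by one of $4,\dots,8$. If they differ by $6$, then these sides have no common neighbour in $X$.
\end{enumerate}

\begin{lemma}
\label{lem:split}
A good piece that is not basic splits into two good pieces. The old spokes keep their labels, the cut gets opposite labels in the two pieces, and the four new angles lie in $\{1,\dots,5\}$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:cut}. The two new angles at each end of the cut will sum to $6$. We give the ear to a corner of angle at least $3$, which maintains (G1). It remains to choose the sides $A$ and $C$ and the label of the cut.

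Suppose that $X$ has four sides. If both pairs of non-consecutive sides had a common neighbour in $X$, then by planarity this would be the same vertex, and $X$ would be basic. So we can name the sides $A,B,C,D$ as in case (b). After shifting all labels, let their labels be $0,b,c,d+6$. By (G3), we have $4\le c\le8$ and $|b-d|\le2$, and both $b$ and $d$ lie in
\[
I=\{j\in\Z:\max(0,c-6)<j<\min(6,c)\}.
\]
This interval has at least three elements. So it contains three consecutive integers that include $b$ and $d$. Let $e$ be one of the three that differs from both $b$ and $d$. Give $X_1$ the labels $(0,e,c,d+6)$ and $X_2$ the labels $(0,b,c,e+6)$. Both pieces satisfy (G3).

Suppose that $X$ has three sides. Let $AC$ be a corner of largest angle $c\in\{4,5,6\}$, and let $A,C,T$ have labels $0,c,d+6$. Let $J$ be $\{1,2,3\}$, $\{1,2,3,4\}$ or $\{2,3,4\}$ when $c$ is $4$, $5$ or $6$, respectively. By (G2), we have $d\in J$. Choose $e\in J$ with $|e-d|=1$. Give $X_1$ the labels $(0,c,e+6)$ and $X_2$ the labels $(0,e,c,d+6)$. The new angles of $X_1$ lie in $\{2,\dots,5\}$, so $X_1$ satisfies (G2). Since $A$ and $C$ have no common neighbour in $X_2$, this piece satisfies (G3).
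\end{proof}

\begin{lemma}
\label{lem:basic}
Let $X$ be a good basic piece, and let $v$ be the inner vertex of its core. For each non-empty ear, we can give one label to all edges from $v$ to that ear, so that the ear becomes a good piece. Moreover, this can be done so that any two neighbours of $v$ in $G$ that it sees with opposite labels are adjacent.
\end{lemma}
\begin{proof}
Let $Y$ be a non-empty ear, at a corner whose sides have labels $s$ and $s+e$. Then $Y$ is a piece with three sides, the third being formed by its edges to $v$. If the edges from $v$ to $Y$ get the label $s+j$, where $0\le j\le e$, then the angles of $Y$ are
\[
e,\qquad 6-(e-j),\qquad 6-j.
\]
The side towards $v$ is thin at $Y$, and by (G1) so is one of the other two sides. So every corner of $Y$ has a thin side. Hence $Y$ is good provided that its angles are at least $2$ and any cusp has two thin sides.

Suppose first that $X$ has no cusp. Since $v$ is adjacent to all sides, no two sides have opposite labels. If $2\le e\le4$, use the label of a side that is thin at $Y$, so that $j\in\{0,e\}$. The angles of $Y$ are then $e$, $6-e$ and $6$, and the cusp lies between two thin sides. If $e=5$, every $j\in\{1,2,3,4\}$ gives angles in $\{2,\dots,5\}$. None of these four labels is opposite to $s$ or $s+5$. There are at most two other sides and at most one other corner of angle $5$, so at most three of the four labels are opposite to another label at $v$. We use one that is not. In the end, no two labels at $v$ are opposite.

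Now suppose that $X$ has a cusp. After shifting, its labels are $(0,t,6)$ with $t\in\{2,3,4\}$. Choose $t'\in\{2,3,4\}\setminus\{t\}$ and label the ears as follows.
\[
\begin{array}{c|c|c}
\text{corner}&\text{label from $v$}&\text{angles of the ear}\\\hline
(0,t)&1&t,\ 7-t,\ 5\\
(t,6)&5&6-t,\ 5,\ 1+t\\
(6,12)&t'+6&6,\ t',\ 6-t'
\end{array}
\]
All angles are at least $2$, and the only cusp is the old one, so the ears are good. The only opposite labels at $v$ are $0$ and $6$. Both sides of the cusp are thin at $X$, so each of these labels occurs on exactly one edge at $v$. Let $u$ and $w$ be the other ends of these two edges. They are also the outer ends of the two consecutive spokes at the cusp. These spokes share a face, and by (P2) they share their inner end. Hence $uw\in E(G)$.
\end{proof}

We can now turn the labels into a drawing.

\begin{proof}[Proof of Theorem~\ref{thm:six}]
We construct a plane straight-line drawing with two properties:
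\begin{enumerate}
\item[(D1)] every edge vector lies in one of the cones $K_i$; and
\item[(D2)] if $uv$ and $vw$ are edges and $v-u$ and $w-v$ lie in the same $K_i$, then $uw$ is an edge.
\end{enumerate}
Given such a drawing, let its faces be the obstacles. Each edge is an obstacle-avoiding geodesic. Conversely, an obstacle-avoiding geodesic between two vertices follows a path of the graph, and by (D1) all edges of this path lie in the same $K_i$. By (D2) and the convexity of $K_i$, we can shorten the path repeatedly until it is a single edge. So the drawing is a representation.

Properties (D1) and (D2) pass to induced subgraphs. Every planar graph is an induced subgraph of a triangulation and avoids its outer vertices. Indeed, enclose the graph in a new triangle and triangulate. Then, one at a time, subdivide each added edge between two old vertices, and join the new vertex to the two opposite vertices. So we may assume that $G$ is a triangulation, and we only need (D1) and (D2) among its inner vertices.

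The inner vertices form a piece with one side for each outer vertex. With the labels $0,4,8$, this piece is good. Apply Lemmas~\ref{lem:split} and~\ref{lem:basic} recursively, removing the ears of a basic piece one at a time. This gives a sequence of splits that ends with single vertices. Suppose that the $j$th split divides a set into $U_j$ and $W_j$, and gives the label $t_j$ to the edges from $U_j$ to $W_j$. We will choose vectors $d_j\in K_{t_j}$ for $j=1,2,\dots$ in turn. Put the outer vertices at points of $K_0$, $K_4$ and $K_8$, and put each inner vertex $v$ at
\[
\varphi(v)=\sum_{j:\,v\in W_j}\epsilon^jd_j ,
\]
where $\epsilon>0$ is small. An edge from $U_j$ to $W_j$ has the vector $\epsilon^j(d_j+O(\epsilon))$, which lies in $K_{t_j}$. This gives (D1), and then Lemma~\ref{lem:basic} gives (D2).

It remains to make the drawing plane. We choose the $d_j$ so that every inner face is drawn with its counter-clockwise orientation. For a face with two outer vertices, this holds because the origin lies inside the outer triangle.

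For any other inner face, consider the last split $j$ that separates two of its vertices, say $x$ and $y$. The third vertex $z$ is an outer vertex or was separated from both earlier. So the face lies at one end of the $j$th cut, where the two new corners have angles $\alpha$ and $6-\alpha$. As $\epsilon\to0$, the directions of $xz$ and $yz$ tend to that of a vector $d$ fixed before step $j$, and the direction of $xy$ tends to that of $\pm d_j$. So, for small $\epsilon$, the orientation of the face is determined by the sign of $\det(d,d_j)$.

If $1\le\alpha\le5$, then the cyclic order of the cones makes this sign correct for every $d_j\in K_{t_j}$. The case $\alpha\in\{0,6\}$ occurs only when an ear gets the label of a thin side in Lemma~\ref{lem:basic}, and then at only one end of the cut. In this case the line spanned by $d$ passes through the open cone $K_{t_j}$, and we choose $d_j$ on the side of this line that gives the correct sign.

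For small $\epsilon$, all inner faces are therefore non-degenerate and counter-clockwise. The number of faces that cover a generic point equals the winding number of the outer triangle around that point. So the faces tile the outer triangle, and the drawing is plane.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
We have shown that a constant $k$ suffices for non-crossing representations of all planar graphs, and that $(1/2+o(1))n$ is the threshold for general $n$-vertex graphs. Two gaps remain. First, does every planar graph have a non-crossing $\delta_k$-obstacle representation for $k=5$, or even for $k=4$? Our construction keeps three classes available for each pair of non-consecutive sides of a piece, so it does not directly give fewer than six. Second, how far below $n/2$ is the threshold for general graphs? Theorem~\ref{thm:general} bounds the difference by $O(n\log\log n/\log n)$, and we do not know whether it is bounded by a constant.

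\end{document}
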